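# Energy-momentum and R-current correlators in the Klebanov-Strassler theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the 2-point functions of the energy-momentum tensor and the R-current of the cascading $\mathcal N=1$ gauge theory from supergravity on the full warped deformed conifold. When written for radial momenta, the seven coupled scalar equations split into one vector equation and a six-component system identical to that of the pseudoscalars. This establishes, at all momenta, the Ward identity relating the trace and R anomalies, and the degeneracy of the corresponding glueball towers. We prove that all four form factors have high energy expansions to all orders in the inverse of one running logarithm, and we find every logarithmically growing term. In particular, we fix the two coefficients left open by Krasnitz.

## 1. Introduction

Gauge/gravity duality [1] reduces the 2-point functions of a strongly coupled gauge theory to linear differential equations. For the cascading $\mathcal N=1$ theory, these are the fluctuation equations of the Klebanov-Strassler (KS) solution [2]. At large radius this solution approaches the Klebanov-Tseytlin (KT) solution [3] rather than AdS, so the correlators are nontrivial even at high energy.

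The correlators of the R-current and the energy-momentum (EM) tensor contain four form factors:

$$\langle J^R_\mu J^R_\nu\rangle=A\,\pi_{\mu\nu}+B\,\frac{k_\mu k_\nu}{k^2},\qquad \langle T_{\mu\nu}T_{\rho\sigma}\rangle=C\,\pi_{\mu\nu\rho\sigma}+D\,\pi_{\mu\nu}\pi_{\rho\sigma}.\tag{1.1}$$

Here $\pi_{\mu\nu}$ and $\pi_{\mu\nu\rho\sigma}$ are the transverse and transverse traceless projectors. Krasnitz [4, 5] matched ultraviolet (UV) series to Bessel functions in the KT background and found $k^2A,\ C\sim k^4\log^3k$. He also argued that $k^2B,\ D\sim k^4\log^2k$. That argument assumed the outcome of the matching for coupled modes and did not give the coefficients. The supersymmetry Ward identities were checked only by comparing powers of the logarithm.

Aharony, Buchel and Yarom later renormalized the theory holographically [6] and treated decoupled scalars of any mass, with relative corrections of order $\log\log k/\log k$ [7]. Berg, Haack and Mück derived the seven coupled scalar equations of the KS background, solved them in Krasnitz's approximation, and computed their spectrum numerically [8, 9]. A prescription for the associated correlators was given in [10].

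Dymarsky and Melnikov [11] related the graviton to the transverse R-vector by supersymmetric quantum mechanics, as had been done for other flows in [12]. Gordeli and Melnikov [13] matched a second vector numerically to one scalar tower and predicted that the other six have pseudoscalar partners. Melnikov and Rodrigues Filho [14] derived the pseudoscalar equations and confirmed four of these six towers numerically.

In this paper we find an exact map between the scalar and pseudoscalar systems. We show that, for all $k^2>0$ and up to contact terms,

$$A=-\frac{8}{3}\frac{C}{k^2},\qquad B=4\,\frac{D}{k^2}.\tag{1.2}$$

Such relations are required by supersymmetry in field theory [15], and the first is a normalized form of the result of [11]. We also show that, up to contact terms,

$$\begin{aligned}
C&=-\frac{81\,g_s^2M^4}{1024\pi^4}\,k^4\Big[\lambda^3-\frac32\lambda^2+\frac94\lambda+O(1/\lambda)\Big],\\
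D&=-\frac{27\,g_s^2M^4}{1024\pi^4}\,k^4\Big[\lambda^2+\frac52\lambda+O(1/\lambda)\Big],
\end{aligned}\tag{1.3}$$

where $M$ is the number of fractional branes and $\lambda$ is the large root of

$$\lambda-\tfrac12\log\lambda=\log(k/\Lambda),\qquad \Lambda=\sqrt2\,e^{-\gamma_E}\,r_s/L^2.\tag{1.4}$$

The scales are defined by the KT warp factor $h=2L^4\log(r/r_s)/r^4$, with $L^2=\frac94g_sM\alpha'$. Both brackets continue as asymptotic series in $1/\lambda$, with error bounds valid on the full KS background. To our knowledge, the scalar-pseudoscalar map, the coefficients of $B$ and $D$, the subleading terms and the all-orders statement are new.

Section 2 describes the background and linearizes its first order equations. Section 3 develops the high energy expansion, with the minimal scalar as the example. Section 4 treats the R-current and section 5 the EM tensor. Section 6 discusses the results.

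We work in classical two-derivative supergravity and in Euclidean signature. A correlator is minus the second variation of the renormalized action. We use units $2L^4=r_s=1$ and write $r=e^\ell$. A prime or $\partial$ denotes $d/d\ell$. In error terms, $q$ is a constant whose value does not matter.

## 2. The Klebanov-Strassler solution

We use the consistent reduction of type IIB supergravity on $T^{1,1}$ [16]. We keep the fields that are even under the $Z_2$ symmetry of the KS solution: the metric, two vectors $V,\mathcal K$, and thirteen scalars.

Let $e_0,e_1,e_2$ be an orthonormal basis of $\mathbb R^{1,2}$, with product $\circ$ of signature $(-,+,+)$. Define $\mathsf Re_0=0$, $\mathsf Re_1=3e_2$, $\mathsf Re_2=-3e_1$. The scalars are:

- two metric modes $\sigma,\chi$;
- the dilaton $\Phi$ and the axions $C_0,a$;
- a unit timelike vector $n\in\mathbb R^{1,2}$, with $e_0$ component $n_0$, which deforms the conifold;
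- two vectors $b,c\in\mathbb R^{1,2}$ coming from the 2-form potentials.

We denote the twelve scalars other than $\sigma$ by $\phi$, and set

$$\begin{gathered}H=\mathsf Rb,\qquad F=e_0+\mathsf Rc,\qquad \beta=-F\circ b,\qquad \star y=y+2(n\circ y)\,n,\\ \mathcal Dn=dn-V\,\mathsf Rn,\qquad \mathcal Db=db-VH,\qquad \mathcal Dc=dc-VF .\end{gathered}$$

Up to a cubic Chern-Simons term, the action is

$$S=\mathcal N\!\int\! d^5x\sqrt{g_5}\Big[-R+\tfrac13(d\sigma)^2+\tfrac12\|\mathcal D\phi\|^2+\tfrac14e^{4\sigma/3}V_{ij}V^{ij}+\tfrac12e^{-2\sigma/3}\mathcal K_{ij}\mathcal K^{ij}+\mathcal V\Big],\tag{2.1}$$

where $V_{ij},\mathcal K_{ij}$ are the field strengths and

$$\begin{aligned}\|\mathcal D\phi\|^2={}&d\chi^2+d\Phi^2+e^{2\Phi}dC_0^2+2\,\mathcal Dn\circ \mathcal Dn+16e^{-2\chi}(da-\mathcal K-b\circ \mathcal Dc)^2\\&+4e^{-\chi-\Phi}\,\mathcal Db\circ\star \mathcal Db+4e^{-\chi+\Phi}(\mathcal Dc-C_0\mathcal Db)\circ\star(\mathcal Dc-C_0\mathcal Db).\end{aligned}$$

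The potential follows from the superpotential of [17], extended to the pseudoscalars:

$$\begin{gathered}\mathcal V=27(\partial_\sigma\mathcal W)^2+18\|\nabla_\phi\mathcal W\|^2-12\mathcal W^2,\qquad \mathcal W=e^{-2\sigma/3}(p_0+p_1),\\ p_0=n_0-\tfrac23\beta e^{-\chi},\qquad p_1=\tfrac23e^{\sigma-\chi}.\end{gathered}\tag{2.2}$$

These are eqs. (3.20)–(3.25) of Cassani and Faedo [16]. In their notation, $\chi=4u$, $\sigma=2u+2v$, $n_0=\cosh t$, $V=A$, $\mathcal K=a_1^J$ and $2\beta=f_0$. Their $(b^\Phi,b^\Omega)$, $(c^\Phi,c^\Omega)$ and $C_0$ are our $-\sqrt2\,b$, $\sqrt2\,c$ and $-C_0$, and their fluxes are $q=\sqrt2$, $p=k=0$.

With $\mathrm{Vol}(T^{1,1})=16\pi^3/27$ and $\kappa=8\pi^{7/2}g_s\alpha'^2$, the normalization is

$$\mathcal N=\frac{(2L^4)^2\,\mathrm{Vol}(T^{1,1})}{2\kappa^2}=\frac{243\,g_s^2M^4}{512\pi^4}.\tag{2.3}$$

For the metric $ds_5^2=e^{4\sigma/3}d\ell^2+e^{2\Omega}dx^2$, the first order equations are

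$$\Omega'=g\equiv p_0+p_1,\qquad \sigma'=6p_0-3p_1,\qquad \phi'=v\equiv\xi+\zeta,\tag{2.4}$$

where $\xi=-6\nabla_\phi p_0$ and $\zeta=-6\nabla_\phi p_1$. With $\mathsf t=C_0+ie^{-\Phi}$, the last equation reads

$$\begin{gathered}\mathsf t'=0,\qquad n'=3(e_0-n_0n),\qquad \chi'=4e^{-\chi}(e^\sigma-\beta),\\ a'=b\circ c',\qquad c'-\mathsf t\,b'=i\star(F-\mathsf tH).\end{gathered}\tag{2.5}$$

We also define

$$P=e^{4\Omega-2\sigma/3},\qquad w=e^{2\Omega+2\sigma/3},\qquad \mu=w'/w=6p_0,\qquad u=\xi-\tfrac12\zeta .$$

A dot will denote the inner product in field space. Differentiating (2.4) gives

$$\mu'=-\xi\cdot v,\qquad \sigma''+(\mu-\sigma')\sigma'=-u\cdot v.\tag{2.6}$$

The KS solution has $\Phi=C_0=a=0$. Put $\tau=3\ell+\frac14$, $n_0=\coth\tau$ and $n_1=1/\sinh\tau$. In the frame $n=n_0e_0+n_1e_1$, $m=n_1e_0+n_0e_1$, $e_2$, it is

$$\begin{gathered}F=F_nn+F_mm,\qquad b'=F_nn-F_mm,\qquad H=c'=F_me_2,\\ F_n=n_0-\tau n_1^2,\qquad F_m=n_1(\tau n_0-1),\qquad \beta=\frac{F_nF_m}{3n_1},\\ P=e^{-1/3}(2\sinh2\tau-4\tau)^{2/3},\qquad e^\chi=\frac43P\!\int_\tau^\infty\!\frac\beta P\,d\tau,\qquad e^\sigma=\frac{e^\chi}{F_n},\qquad w=e^\sigma\sqrt P .\end{gathered}\tag{2.7}$$

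At the tip $\tau=0$, the functions $P,w,e^\chi$ vanish like $\tau^2$. At large $\ell$, up to relative corrections $O(\ell^qr^{-3})$, we recover the KT solution:

$$n_0=F_n=1,\quad n_1=F_m=0,\quad e^\sigma=e^\chi=\ell,\quad \beta=\ell-\tfrac14,\quad P=r^4,\quad w=\ell r^2.\tag{2.8}$$

We now linearize $\phi'-v$ at fixed $\sigma$ and call the resulting operator $Q$. Resolve the fluctuations along $n,m,e_2$ and combine them into

$$\begin{aligned}Z_1&=\delta\Phi+i\,\delta C_0,& Z_4&=\delta n_m-i\,\delta n_2,\\ Z_2&=\delta b_n+i\,\delta c_n,& Z_5&=\delta b_m-\delta c_2-i(\delta c_m+\delta b_2),\\ Z_3&=\tfrac14e^\chi\delta\chi-i(\delta a-b\circ\delta c),& Z_6&=\delta b_m+\delta c_2+i(\delta c_m-\delta b_2).\end{aligned}$$

The real parts are scalars and the imaginary parts are pseudoscalars. The norm is

$$|Z_1|^2+4e^{-\chi}|Z_2|^2+16e^{-2\chi}|Z_3|^2+2|Z_4|^2+2e^{-\chi}\big(|Z_5|^2+|Z_6|^2\big).\tag{2.9}$$

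With $\gamma=\delta c-i\,\delta b$ and $G=F-iH$, the variation of the last equation in (2.5) is

$$\mathcal E=\gamma'-i\star\mathsf R\gamma-\delta\mathsf t\,(b'-iH)-2i\big[(n\circ G)\,\delta n+(\delta n\circ G)\,n\big].$$

Rows 2, 5 and 6 of $QZ$ are $i\mathcal E_n$, $\overline{i\mathcal E_m-\mathcal E_2}$ and $i\mathcal E_m+\mathcal E_2$. To evaluate them we use $n'=-3n_1m$ and $m'=-3n_1n$. Row 3 comes from the $\chi$ and $a$ equations, together with

$$\delta\beta-i(b'\circ\delta c-c'\circ\delta b)=F_nZ_2-F_mZ_5 .$$

The result is

$$QZ=\begin{pmatrix}Z_1'\\ Z_2'-F_nZ_1+2F_mZ_4-3n_1Z_6\\ Z_3'+F_nZ_2-F_mZ_5\\ Z_4'+3n_0Z_4\\ Z_5'+3n_0Z_5-2F_nZ_4\\ Z_6'-3n_0Z_6-6n_1Z_2+2F_mZ_1-2F_nZ_4\end{pmatrix}.\tag{2.10}$$

The coefficients are real and $\bar Z$ does not appear. Hence *the same operator $Q$ acts on scalars and pseudoscalars*.

In these components,

$$\xi=(0,F_n,-\beta,-3n_1,-2F_m,0),\qquad \zeta=(0,0,e^\sigma,0,0,0),\qquad Q\xi=0,\qquad Q\zeta=\sigma'\zeta.\tag{2.11}$$

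The vector $V$ gauges $\delta(n,b,c)=(\mathsf Rn,H,F)$, which is $\delta Z=i\xi$. The vector $\mathcal K$ gauges $\delta a=1$, which is $\delta Z=-ie^{-\sigma}\zeta$.

From now on we rescale the components so that (2.9) becomes the Euclidean norm. Then $Q=\partial+\mathsf B$ for a real matrix $\mathsf B$, and we write $Q^\dagger=-\partial+\mathsf B^T$.

## 3. Correlators from the KS solution

Each equation that we need will take the form

$$\mathcal H\Psi\equiv Q\,\frac1w\,Q^\dagger\Psi+\frac{\Xi\,\Xi^T}{w}\Psi+\frac{k^2}{P}\Psi=0,\tag{3.1}$$

for some first order operator $Q$ and real matrix $\Xi$. For example, take a field $X$ with action $\frac{\mathcal N}2\int(P|QX|^2+k^2w|X|^2)$. Its radial momentum $k^2\Psi=P\,QX$ obeys (3.1) with $\Xi=0$, and the field is recovered as

$$X=-w^{-1}Q^\dagger\Psi.\tag{3.2}$$

In general, with $X$ defined by (3.2), the Wronskian $\{\Psi_a,\Psi_b\}=X_a\cdot\Psi_b-X_b\cdot\Psi_a$ satisfies

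$$\{\Psi_a,\Psi_b\}'=\Psi_a\cdot\mathcal H\Psi_b-\Psi_b\cdot\mathcal H\Psi_a.\tag{3.3}$$

We use the holographic prescription in the form of [10], eqs. (3.4) and (3.9). Let $\Psi_s$ be a UV solution that is a power series in $k^2$ and carries a unit source for an operator $\mathcal O$. Let $\Psi$ be the regular solution with the same sources. Up to a polynomial in $k^2$, the correlator is minus their symplectic product:

$$\langle\mathcal O\mathcal O\rangle=-\mathcal Nk^2\mathcal M,\qquad \mathcal M=\{\Psi_s,\Psi\}.\tag{3.4}$$

In all our cases, regularity means $\Psi=O(\tau^2)$ at the tip, and the absence of sources means $\Psi=O(\ell^q)$ at infinity. Each condition selects half of the solutions. If a function $\Delta$ satisfies both, with the corresponding bounds on its derivative, we can integrate by parts without boundary terms:

$$\int\Delta\cdot\mathcal H\Delta\,d\ell\ \ge\ k^2\!\int\frac{|\Delta|^2}{P}\,d\ell .\tag{3.5}$$

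For $k^2>0$, the regular solution with given sources is therefore unique. It exists by counting dimensions.

The same inequality controls approximations, much as in Kato's bounds for phase shifts [18]. Let $\tilde\Psi$ be a trial function that vanishes near the tip and has the correct UV form, but with a value $\tilde{\mathcal M}$ in place of $\mathcal M$. Put $\mathcal R=\mathcal H\tilde\Psi$ and $\Delta=\Psi-\tilde\Psi$. Eq. (3.3) gives $\mathcal M-\tilde{\mathcal M}=-\int(\tilde\Psi+\Delta)\cdot\mathcal R$. Since $\mathcal H\Delta=-\mathcal R$, eq. (3.5) and the Cauchy-Schwarz inequality give

$$|\mathcal M-\tilde{\mathcal M}|\le\int|\tilde\Psi\cdot\mathcal R|\,d\ell+\frac1{k^2}\int P\,|\mathcal R|^2\,d\ell.\tag{3.6}$$

This bound removes the need for any assumption about the infrared.

Consider now the minimal scalar, for which $Q=\partial$ and $\Xi=0$. We write $\psi$ for $\Psi$ and $\mathcal M_2$ for $\mathcal M$. The exponents at the tip are $0$ and $3$. In the KT region,

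$$\Big(\partial-2-\frac1\ell\Big)\psi'=\frac{k^2\ell}{r^2}\psi .\tag{3.7}$$

Variation of constants about $k=0$ shows that the solution with $X\to1$ is

$$\psi=\tfrac12r^2\big(\ell-\tfrac12\big)-\tfrac1{12}k^2\ell^3+\mathcal M_2+O(\ell^q/r).\tag{3.8}$$

The KS corrections are included in the error term.

To expand at large $k$, set

$$\ell=\lambda+x,\qquad \epsilon=1/\lambda,\qquad z=2e^{-\gamma_E-x}.$$

Eq. (1.4) says that $r^2z^2=k^2\lambda$. Hence

$$\frac{k^2\ell}{r^2}=z^2(1+\epsilon x),\qquad \frac1\ell=\frac{\epsilon}{1+\epsilon x}.\tag{3.9}$$

We put $\psi=\lambda r^2U$ and first solve formally in powers of $\epsilon$. Each order is an inhomogeneous equation for the operator $\partial^2+2\partial-z^2$, whose homogeneous solutions are $zK_1(z)$ and $zI_1(z)$.

By induction and variation of constants, each order has a solution bounded by a power of $z$ times $e^{-z}$ at large $z$. At small $z$ it is a series in $z^2$ with coefficients polynomial in $x$. We fix the free multiple of $zK_1$ by matching the $z^0x^0$ term to (3.8).

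The $z^0$ and $z^2$ terms obey the same equations as the terms displayed in (3.8). Order by order, polynomial solutions of these equations are determined by their values at $x=0$. The two expansions therefore agree, provided

$$\mathcal M_2=k^2\Big[\frac{\lambda^3}{12}+\lambda^2f(\epsilon)\Big],\tag{3.10}$$

where the power series $f$ is the coefficient of $z^2x^0$ in $U$.

We now prove that (3.10) is an asymptotic expansion of the exact KS quantity. Truncate $U$ and $f$ at order $\epsilon^J$, with $J\ge1$, and let $\tilde{\mathcal M}_2$ be the corresponding value of (3.10). The $z^2$ term required by (3.8) is polynomial in $x$, $\epsilon$ and $f$. It thus differs from that of the truncated $U$ by $\epsilon^{J+1}z^2$ times a polynomial. Add this difference, multiplied by a smooth step function supported in $x>0$. Then cut off smoothly on $-\lambda/2<x<-\lambda/2+1$. This defines a trial function $\tilde\psi$.

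Its residual has three parts.

1. In the KT equation, the terms of order $z^0$ and $z^2$ cancel exactly, and the rest cancel through order $\epsilon^J$. Since $1+\epsilon x\ge\frac12$, the Taylor remainders in (3.9) are bounded by $\epsilon^{J+1}$ times a polynomial in $|x|$.
2. The cutoff acts at $z\sim e^{\lambda/2}$, where $e^{-z/2}$ is smaller than any power of $\epsilon$.
3. The KS corrections carry a factor $\ell^qr^{-3}$, and $r^{-3}\le z^3/k^3$. The factor $k^{-3}$ is also smaller than any power of $\epsilon$.

With constants independent of $k$, we therefore have on the support of $\tilde\psi$

$$|\mathcal R|\lesssim\epsilon^{J+1}(1+|x|)^qz^3e^{-z/2},\qquad |\tilde\psi|\lesssim\frac{k^2\lambda^2}{z^2}(1+|x|)^q,\qquad P\lesssim\frac{k^4\lambda^2}{z^4}.\tag{3.11}$$

Both integrals in (3.6) converge, and $\mathcal M_2-\tilde{\mathcal M}_2=O(k^2\epsilon^{J-1})$. Since $J$ is arbitrary, (3.10) holds to all orders.

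The first two orders are

$$U=\tfrac12zK_1+\epsilon\Big[\tfrac12K_0-\tfrac14zK_1-\tfrac14(1+x)z^2K_0\Big]+O(\epsilon^2),$$

as one checks using $\partial K_0=zK_1$ and $\partial(zK_1)=z^2K_0$. At small $z$,

$$K_0=x+\tfrac14z^2(x+1)+\dots,\qquad zK_1=1-\tfrac14z^2(2x+1)+\dots\tag{3.12}$$

Hence $f=-\frac18+\frac3{16}\epsilon+O(\epsilon^2)$, and

$$\mathcal M_2=\frac{k^2}{12}\Big[\lambda^3-\frac32\lambda^2+\frac94\lambda+\text{const}+O(1/\lambda)\Big].\tag{3.13}$$

## 4. The R-current and the pseudoscalars

The action (2.1) is invariant under reversing the signs of $V,\mathcal K,C_0,a$, of the $e_2$ components of $n$ and $b$, and of the $e_0,e_1$ components of $c$. Thus $V$, $\mathcal K$ and $X=\mathrm{Im}\,Z$ decouple from the other fluctuations.

Fix the metric and $\sigma$ at their background values. Up to a total derivative and a field-independent term, the potential and the radial scalar kinetic terms combine into

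$$\tfrac12P\|\mathcal D_\ell\phi-v\|^2+\tfrac13P(\sigma'-6p_0+3p_1)^2-12\sqrt{g_5}\,(\mathcal W-\mathcal W_{\rm KS})^2 .$$

The last two terms are quartic in $X$. Define the doublet $E=(V,-\sqrt2e^{-\sigma}\mathcal K)$ and the $6\times2$ matrix $\Xi=(\xi,\zeta/\sqrt2)$. The quadratic action is

$$\begin{aligned}S=\frac{\mathcal N}2\int d^4x\,d\ell\,\Big[&P|QX-\Xi E_\ell|^2+w|\partial_\mu X-\Xi E_\mu|^2\\&+w\big(V_{\ell\mu}^2+2e^{-2\sigma}\mathcal K_{\ell\mu}^2\big)+\frac{w^2}{2P}\big(V_{\mu\nu}^2+2e^{-2\sigma}\mathcal K_{\mu\nu}^2\big)\Big].\end{aligned}\tag{4.1}$$

The transverse equations are known [5, 11, 13], but we need their normalization. Put $V=W^1+W^2$ and $e^{-\sigma}\mathcal K=-W^1+\frac12W^2$, so that $\Xi E=vW^1+uW^2$. Integrating by parts with (2.6), and using $v+2u=3\xi$, we find

$$S=\frac{3\mathcal N}2\int w\Big[(\partial W^1)^2+\Big(\xi\cdot v+\frac{k^2w}P\Big)(W^1)^2\Big]+\frac{3\mathcal N}4\int w\Big[(\partial W^2)^2+\Big(\xi\cdot u+\frac{k^2w}P\Big)(W^2)^2\Big].\tag{4.2}$$

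In the KT region, $\xi\cdot v=1/\ell^2$ and $\xi\cdot u=24-6/\ell+1/\ell^2$, in agreement with [5].

Because $\xi\cdot v=-\mu'$, the function $wW^1$ obeys the equation for $\psi$. The solution with a unit source is therefore

$$W^1=\frac{2\psi}w\simeq1-\frac1{2\ell},\qquad W^2=0.\tag{4.3}$$

The generator $\mathsf R$ assigns charge 3 to fields of R-charge 2, so the boundary value of $V$ is $\frac23$ times the source of $J^R$. The symplectic product gives

$$A=-\tfrac49\cdot3\mathcal Nw\big(W^1_s\,\partial W^1-W^1\,\partial W^1_s\big)=\tfrac{16}3\,\mathcal N\mathcal M_2 .\tag{4.4}$$

For the longitudinal modes we choose the gauge $E_\mu=0$ and define the gauge-invariant momentum

$$k^2\Psi=P(QX-\Xi E_\ell).\tag{4.5}$$

Varying $X$ gives (3.2), and varying $E_\ell$ gives $E_\ell=\Xi^T\Psi/w$. The equation for $E_\mu$ follows from these by gauge invariance. Substituting into (4.5), we obtain (3.1), with $Q$ given by (2.10) and

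$$\Xi\,\Xi^T=\xi\xi^T+\tfrac12\zeta\zeta^T=\tfrac13vv^T+\tfrac23uu^T.\tag{4.6}$$

For $k^2\ne0$, this six-component equation is equivalent to the full pseudoscalar system. We call it the master equation.

Near the tip, $Q=3(\partial_\tau+j/\tau)+O(1)$. The matrix $j$ equals $0,2,1,2$ on components $1,3,4,5$. On components $2,6$ it is symmetric with eigenvalues $2$ and $-1$. The leading part of $\Xi\,\Xi^T$ is $18/\tau^2$ on components 3 and 4.

A solution $\Psi\sim\tau^\nu$ thus has $\nu(\nu-3)=j(j-3)$, with 2 added on the right for components 3 and 4. The exponents are $(0,3)$ three times, $(1,2)$ twice, and $(-1,4)$. Regularity requires the gauge-invariant radial derivatives $k^2\Psi/P$ to be bounded. This is the condition $\Psi=O(\tau^2)$, and it selects six solutions.

In the KT region, components $1,2,3$ decouple from $4,5,6$. On the first block, with $s=\ell^{-1/2}$,

$$Q=\partial+\begin{pmatrix}0&0&0\\-2s&s^2/2&0\\0&2s&s^2\end{pmatrix},\qquad \xi=(0,\,2s,\,s^2-4),\qquad \zeta=(0,0,4).$$

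Writing $\Psi=(\psi_1,\frac12\sqrt\ell\,\psi_2,\psi_3)$, we find that the master equation becomes

$$\begin{aligned}\Big(\partial-2-\frac1\ell\Big)(\psi_1'+\psi_2)&=\frac{k^2\ell}{r^2}\psi_1,\\ \psi_2''-2\psi_2'-\frac4\ell\big(\psi_1'+\psi_3'-6\psi_3+2\psi_2\big)&=\frac{k^2\ell}{r^2}\psi_2,\\ \Big(\partial+4-\frac1\ell\Big)(\psi_3'-6\psi_3+\psi_2)&=\frac{k^2\ell}{r^2}\psi_3 .\end{aligned}\tag{4.7}$$

At $k=0$ these equations are solved by quadratures. Up to powers of $\ell$, the solutions behave as $r^6,r^2,r^2,1,1,r^{-4}$. On the second block, $\Xi=0$ and $Q$ is triangular, giving $r^5,r^3,r^3,r^{-1},r^{-1},r^{-3}$. The six positive powers carry the sources.

The source we need is the $k=0$ solution

$$\Psi_0:\quad(\psi_1,\psi_2,\psi_3)=r^2\big(-1,\,2,\,\tfrac12\big).$$

It has

$$X=\Big(1-\frac1{2\ell}\Big)v,\qquad V_\ell=\partial\Big(1-\frac1{2\ell}\Big),\qquad \mathcal K_\ell=-\partial\Big(\ell-\frac12\Big).\tag{4.8}$$

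Multiply it by a function $\alpha(x^\mu)$. A gauge transformation removes all three fields in (4.8) and leaves

$$W^1_\mu=-\Big(1-\frac1{2\ell}\Big)\partial_\mu\alpha,\qquad W^2_\mu=0 .$$

This is the profile (4.3) with a longitudinal polarization. Hence $\Psi_0$ sources the longitudinal part of the same current.

Iterating (4.7) once, we find that any solution with this source obeys

$$\begin{gathered}\psi_1'+\psi_2=\tfrac12k^2\ell,\qquad \psi_3'-6\psi_3+\psi_2=\tfrac18k^2\ell,\\ \psi_2=2r^2-k^2\big(\tfrac12\ell^2+\tfrac74\ell\big)+\mathcal M_0,\end{gathered}\tag{4.9}$$

up to terms $O(\ell^q/r)$. There are two free constants at order $r^0$. They multiply $(\psi_1,\psi_2,\psi_3)=(-\ell,1,\frac16)$ and $(1,0,0)$, whose Wronskians $\{\Psi_0,\cdot\}$ are 1 and 0. Thus $\mathcal M_0$ is the Wronskian in (3.4). Dividing by $k^2$ to convert $\alpha$ into $\partial_\mu\alpha$, and including the charge normalization, we get

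$$B=-\tfrac49\,\mathcal N\mathcal M_0 .\tag{4.10}$$

To expand $\mathcal M_0$, put $\psi_i=r^2U_i$ and use (3.9). At $\epsilon=0$ the system (4.7) is triangular. At each order we first solve for $U_2$, and then for $U_1$ and $U_3$. The decaying homogeneous solutions are $zK_1$, $zK_1$ and $zK_5$.

We fix their coefficients by matching the $z^0x^0$ terms of $U_2$ and $U_1$ to $\Psi_0$, and by removing the $z^{-4}$ term of $U_3$. As in section 3, the $z^0$ terms then equal $\Psi_0/r^2$ and the $z^2$ terms obey (4.9). This gives

$$\mathcal M_0=k^2\Big[\tfrac12\lambda^2+\tfrac74\lambda+\lambda f_0(\epsilon)\Big],\tag{4.11}$$

where $f_0$ is the coefficient of $z^2x^0$ in $U_2$.

The $z^2$ coefficient of $U_2$ required by (4.9) is $f_0-x-\epsilon(\frac12x^2+\frac74x)$. Those of $U_1$ and $U_3$ are likewise polynomial in $x$, $\epsilon$ and the two free constants. We can therefore build the trial function exactly as in section 3, with components $4,5,6$ set to zero. The mixing with those components is a KS correction of order $\ell^qr^{-3}$, so the bounds (3.11) hold again. By (3.6), eq. (4.11) is valid to all orders.

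At lowest order $U_2=2zK_1$, and (3.12) gives $f_0=-\frac12+O(\epsilon)$. Therefore

$$\mathcal M_0=\frac{k^2}2\Big[\lambda^2+\frac52\lambda+\text{const}+O(1/\lambda)\Big].\tag{4.12}$$

## 5. The EM tensor and the scalars

Let $\delta_{\mu\nu}\to\delta_{\mu\nu}+\gamma_{\mu\nu}$ in the metric, so that the boundary coupling is $\frac12\gamma_{\mu\nu}T_{\mu\nu}$. The transverse traceless part has the minimal scalar action $\frac{\mathcal N}4\int(P\gamma_{\mu\nu}'^2+k^2w\gamma_{\mu\nu}^2)$. Hence

$$C=-2\mathcal Nk^2\mathcal M_2.\tag{5.1}$$

The trace couples to seven scalars, $\mathrm{Re}\,Z$ and $\rho\,\delta\sigma$, where $\rho=\sqrt{2/3}$. The background velocity in this space is $\hat v=(v,\rho\sigma')$, and the gauge-invariant fluctuation is

$$Y=(\mathrm{Re}\,Z,\ \rho\,\delta\sigma)-\frac{\hat v}{g}\,\delta\Omega .\tag{5.2}$$

Eliminating the metric gives the action ([8]; eqs. (2.8) and (3.1) of [10])

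$$S=\frac{\mathcal N}2\int\big(P|\hat QY|^2+k^2w|Y|^2\big).\tag{5.3}$$

Here $\hat Q/g$ is the linearization of the flow equation $d(\phi,\rho\sigma)/d\Omega-\hat v/g=0$ at fixed $\Omega$.

To write $\hat Q$ out, take $\delta\Omega=0$. The variation of $v$ with $\sigma$ is $\zeta\,\delta\sigma$, and (2.4) gives

$$\delta(6p_0-3p_1)=-u\cdot\mathrm{Re}\,Z-(\mu-\sigma')\delta\sigma,\qquad \delta g=-\tfrac16\hat v\cdot Y+\tfrac23g\,\delta\sigma .$$

Since $\frac23v-\zeta=\frac23u$, we obtain

$$\hat Q=\hat Q_0-\Sigma,\qquad \hat Q_0=\begin{pmatrix}Q&\rho u\\ \rho u^T&\partial+\mu-\frac13\sigma'\end{pmatrix},\qquad \Sigma=\frac{\hat v\hat v^T}{6g}.\tag{5.4}$$

Eqs. (2.4), (2.6) and (2.11) imply

$$\hat Q_0\hat v=\tfrac23\sigma'\hat v,\qquad g'=-\tfrac16|\hat v|^2+\tfrac23g\sigma',\qquad \mu=2g+\tfrac23\sigma'.\tag{5.5}$$

The momentum $k^2\hat\Psi=P\,\hat QY$ obeys

$$(\hat Q-\mu)\hat Q^\dagger\hat\Psi+\frac{k^2w}P\hat\Psi=0 .$$

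We now show that this equation is block diagonal. By (5.5),

$$\begin{aligned}(\hat Q-\mu)\hat Q^\dagger&=(\hat Q_0-\mu)\hat Q_0^\dagger+\Big[\frac{g'}g-\frac43\sigma'+\mu+\frac{|\hat v|^2}{6g}\Big]\Sigma\\&=(\hat Q_0-\mu)\hat Q_0^\dagger+\tfrac13\hat v\hat v^T .\end{aligned}\tag{5.6}$$

In the upper right block the derivatives cancel. Using $Qu=-\frac12\sigma'\zeta$ and $v-u=\frac32\zeta$, what remains is

$$\rho\big[(Qu)+\tfrac13\sigma'(v-u)\big]=0 .$$

The lower left block then vanishes by self-adjointness. By (4.6), the upper left block is

$$(Q-\mu)Q^\dagger+\tfrac23uu^T+\tfrac13vv^T=(Q-\mu)Q^\dagger+\Xi\,\Xi^T.\tag{5.7}$$

By (2.6), the lower right entry is

$$\big(\partial-\tfrac13\sigma'\big)\big(-\partial+\mu-\tfrac13\sigma'\big)+\tfrac23|u|^2+\tfrac29\sigma'^2=-\partial^2+\mu\partial+\mu'+\xi\cdot u .\tag{5.8}$$

Eq. (5.7) gives the master equation. Eq. (5.8) gives the equation for $wW^2$ that follows from (4.2). For $k^2\ne0$, the general scalar fluctuation is therefore

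$$Y=-\frac1w\,\hat Q^\dagger\begin{pmatrix}\Psi\\ wW^2\end{pmatrix},\tag{5.9}$$

where $\Psi$ solves the pseudoscalar master equation and $W^2$ solves the massive vector equation. The inverse map is $\hat\Psi=P\,\hat QY/k^2$.

This map respects the boundary conditions. At the tip, the matrix $j$ for $\hat Q$ is unchanged on components $1,2,5,6$. On components $3,4,7$ it is $yy^T$, with $y=(1,1/\sqrt2,-\sqrt{3/2})$. Its eigenvalues are thus $0,0,0,2,2,3,-1$, and the exponents of $Y$ are $-j$ and $j-1$. Seven solutions $Y$ are bounded. For these, $\hat\Psi=o(\tau)$, so they are exactly the seven solutions with $\hat\Psi=O(\tau^2)$.

At infinity, $\hat\Psi=O(\ell^q)$ implies $Y=O(\ell^q/r^2)$. This excludes all seven scalar sources, the weakest of which, for operators of dimension 3, behave as $1/r$. Both source-free spaces have dimension seven, so they coincide.

A glueball is a regular solution without sources at some $k^2<0$. It follows that, in this sector, *the massive scalar spectrum is the union, with multiplicities, of the pseudoscalar spectrum and the spectrum of $W^2$*.

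It remains to identify the source of the trace. Rescale the boundary metric by $e^{2\varphi}$ with the scalars held fixed. By (5.2), this gives $Y=-\varphi\,\hat v/g$ at zeroth order in $k^2$.

On the other hand, in the KT region,

$$g=1+\frac1{6\ell},\qquad u\cdot\Psi_0=-r^2\Big(1-\frac1{2\ell}\Big),\qquad v\cdot\Psi_0=r^2\Big(2+\frac1{2\ell}\Big).$$

Inserting $\Psi=\Psi_0$ and $W^2=0$ in (5.9), and using (4.8), we find

$$Y=\Big[1-\frac1{2\ell}+\frac{2+1/(2\ell)}{6g\ell}\Big]\hat v=\frac{\hat v}g .\tag{5.10}$$

The solution that sources $\partial\cdot J^R$ thus also sources $T_{\mu\mu}$, with unit normalization. As a check, the first component of $\hat QY=-\varphi k^2\hat\Psi/P$ gives $\delta\Phi\simeq-k^2\varphi/(2r^2)$. This is the value found in [5] from the ten-dimensional equations.

The matrix $\Sigma$ is symmetric, so it drops out of the Wronskian. The scalar and pseudoscalar Wronskians are therefore equal, and

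$$\langle T_{\mu\mu}T_{\nu\nu}\rangle=9D=-\mathcal Nk^2\mathcal M_0.\tag{5.11}$$

Eqs. (4.4), (4.10), (5.1) and (5.11) prove (1.2). Substituting (2.3), (3.13) and (4.12) gives (1.3), since the constants in the brackets are contact terms.

## 6. Discussion

The four form factors are determined by the two functions $\mathcal M_2$ and $\mathcal M_0$. In the notation of [5], their leading terms are

$$\begin{aligned}\langle J^R_\mu J^R_\nu\rangle&\simeq g_s^2M^4k^2\Big[A_0\,\pi_{\mu\nu}\log^3\frac k\Lambda+B_0\,\frac{k_\mu k_\nu}{k^2}\log^2\frac k\Lambda\Big],\\ \langle T_{\mu\nu}T_{\rho\sigma}\rangle&\simeq g_s^2M^4k^4\Big[C_0\,\pi_{\mu\nu\rho\sigma}\log^3\frac k\Lambda+D_0\,\pi_{\mu\nu}\pi_{\rho\sigma}\log^2\frac k\Lambda\Big],\end{aligned}$$

with

$$A_0=\frac{27}{128\pi^4},\qquad B_0=-\frac{27}{256\pi^4},\qquad C_0=-\frac{81}{1024\pi^4},\qquad D_0=-\frac{27}{1024\pi^4}.$$

The $\log\log k$ corrections estimated in [7] are absorbed, to all orders, by using $\lambda$ in place of $\log(k/\Lambda)$.

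Two comparisons with field theory test the normalizations. First, (1.2) gives

$$\langle\partial\cdot J^R\ \partial\cdot J^R\rangle=\tfrac49\langle T_{\mu\mu}T_{\nu\nu}\rangle .$$

This is what supersymmetry requires, because $\frac23T_{\mu\mu}+i\,\partial\cdot J^R$ is the top component of the chiral anomaly multiplet. We did not use this requirement in the calculation.

Second, a conformal theory with central charge $c$ has $k\,\partial_k(C/k^4)=-c/4\pi^2$. The leading term of (1.3) reproduces this with the conifold value $c=\frac{27}{64}N_{\rm eff}^2$ [19] and $N_{\rm eff}=\frac3{2\pi}g_sM^2\lambda$. In terms of this running central charge, the trace correlator is $\langle T_{\mu\mu}T_{\nu\nu}\rangle\simeq-c\,k^4/4\pi^2$.

Eq. (5.9) confirms the degeneracy predicted in [13] for all six pseudoscalar towers, including the two that were not resolved in [14]. The master equation has no constraints or gauge modes, which should make it convenient for numerical work.

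We have shown that the series in $1/\lambda$ are asymptotic, but we have not determined their large order behavior or the corrections in powers of $\Lambda/k$. Those corrections involve the gluino condensate, and they are contained in the same master equation.
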